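\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\title{Unusually large components in near-critical Erd\H{o}s--R\'enyi graphs via balls in boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cmax$ be a largest component of $G(n,p)$, where $p=1/n+\lambda/n^{4/3}$. We give a short, elementary proof that
\[\P(|\Cmax|>An^{2/3})\asymp A^{-3/2}e^{-\frac{A^3}{8}+\frac{\lambda A^2}{2}-\frac{\lambda^2A}{2}}\]
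uniformly for $1\le A\le n^{1/12}$ and $|\lambda|\le A/3$, and of the corresponding estimate for the component of a given vertex. Earlier proofs use either the asymptotic enumeration of connected graphs or a strong approximation by Brownian motion. Ours obtains the upper and lower bounds together, by squeezing a truncated geometric distribution between two piecewise uniform ones.
\end{abstract}

\section{Introduction}

In the Erd\H{o}s--R\'enyi graph $G(n,p)$, each pair of vertices of $[n]=\{1,\dots,n\}$ is an edge with probability $p$, independently of all other pairs. Write $C(v)$ for the component of a vertex $v$ and $\Cmax$ for a largest component. When $p=\gamma/n$, the size of $\Cmax$ has order $\log n$, $n^{2/3}$ or $n$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. This note concerns the chance of seeing a component of size $An^{2/3}$, with $A$ large, when $p=1/n+\lambda/n^{4/3}$.

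Pittel \cite{Pittel} found the asymptotics of this probability when first $n$ and then $A$ tends to infinity, and Roberts \cite{Roberts} let $A$ and $\lambda$ vary with $n$. Both arguments rest on asymptotic counts of connected graphs with given numbers of vertices and edges. De Ambroggio and Roberts \cite{DAR} gave a probabilistic proof, accurate up to constant factors. Their lower bound combines several couplings and changes of measure with a generalised ballot theorem of Addario-Berry and Reed, the Koml\'os--Major--Tusn\'ady embedding, and an estimate for Brownian motion above a parabola.

We prove their theorem without these tools. Beyond calculus and basic probability, we quote only Stirling's formula and Chernoff's bound for the binomial distribution. Set
\[\Phi(a)=\frac{a^3}{8}-\frac{\lambda a^2}{2}+\frac{\lambda^2a}{2}=\frac a2\Big(\frac a2-\lambda\Big)^2 .\]

\begin{thm}\label{main}
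There are absolute constants $n_0$ and $0<c_1\le c_2<\infty$ with the following property. If $n\ge n_0$, $1\le A\le n^{1/12}$, $|\lambda|\le A/3$ and $p=1/n+\lambda/n^{4/3}$, then for every $v\in[n]$,
\[\text{(a)}\qquad \frac{c_1}{A^{1/2}n^{1/3}}\,e^{-\Phi(A)}\le\P(|C(v)|>An^{2/3})\le\frac{c_2}{A^{1/2}n^{1/3}}\,e^{-\Phi(A)}\]
and
\[\text{(b)}\qquad \frac{c_1}{A^{3/2}}\,e^{-\Phi(A)}\le\P(|\Cmax|>An^{2/3})\le\frac{c_2}{A^{3/2}}\,e^{-\Phi(A)}.\]
\end{thm}

This contains \cite[Theorem 1.1]{DAR}, which assumes $A_0\le A=o(n^{1/30})$ for a large constant $A_0$.

We will write $\P(|C(v)|=k)$ exactly as a product of two factors. The first is a binomial probability, and it accounts for the whole exponential term. The second is defined as follows. Given a distribution function $F$ on $[k]$, throw $k-1$ balls independently into boxes $1,\dots,k$ according to $F$. Let $N_t$ be the number of balls in the first $t$ boxes, and put
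\[Q(F)=\P(N_t\ge t\ \ \forall t\in[k-1]).\]

\begin{prop}\label{key}
Let $F_{k,p}(t)=\dfrac{1-(1-p)^t}{1-(1-p)^k}$. If $\dfrac{1}{2\sqrt k}\le kp\le\dfrac14$, then $Q(F_{k,p})\asymp(kp)^2$.
\end{prop}

The short proof of this proposition is our main contribution. The quantity $Q(F)$ is increasing in $F$, so we may replace $F_{k,p}$, from above and from below, by a law that is uniform on each half of the boxes and has an excess mass of order $kp$ on the first half. Given the number of balls in each half, we are left with two independent ballot problems, and each contributes a factor of order $kp$.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:ballot} derives the ballot estimates we need from a single identity. In Section \ref{sec:proof} we deduce Theorem \ref{main} from Proposition \ref{key} and a binomial estimate, which are then proved in Sections \ref{sec:key} and \ref{sec:bin}.

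\medskip
\textbf{Notation.} We write $x^+=\max(x,0)$. The relation $x\asymp y$ means that $cy\le x\le c'y$ for absolute constants $0<c\le c'<\infty$. Constants in $O(\cdot)$ are also absolute, and ``large $n$'' means larger than an absolute constant. Whenever balls are thrown into boxes, $\eta_i$ is the number in box $i$ and $N_t=\eta_1+\dots+\eta_t$.

\subsection{Related work}

The balls-in-boxes description of the exploration process is taken from van der Hofstad and Spencer \cite{HS}, who used it to count connected graphs. They proved that $Q(F_{k,p})\sim(kp)^2/2$ when $k^{-1/2}\ll kp\ll1$, so it is the proof of Proposition \ref{key} that is new, rather than the order of magnitude. Chinyaev and Shklyaev \cite{CS} obtained the same asymptotic in a slightly smaller range, and their paper also contains the monotonicity of $Q$. Both works divide the boxes into two ends and a middle, approximate the ends by Poisson random walks, and show that failure in the middle is negligible. Our comparison needs neither of the last two steps. It is related to a device in \cite[Section 4.5]{DAR}, where a parabolic barrier for Brownian motion is replaced by two chords.

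Short arguments were already known for weaker estimates. Nachmias and Peres \cite{NP} used martingales to get an upper bound of the form $e^{-cA^3}$, and De Ambroggio \cite{DA} gave polynomial bounds for several critical models. Bhamidi, Budhiraja and Ray \cite{BBR} recently obtained logarithmic asymptotics for rank-one random graphs.

Like \cite{DAR}, we do not recover the leading constants, which are given in \cite{Roberts}. Our factorisation uses the independence of the edges, whereas the method of \cite{DAR} has been carried over to percolation on random regular graphs \cite{DARreg}.

\section{Ballot-type estimates}\label{sec:ballot}

The following identity is a form of the classical ballot theorem for exchangeable steps; see \cite{Takacs,Kallenberg} for this circle of results. We claim no novelty for it.

\begin{lem}\label{identity}
Let $X_1,\dots,X_m$ be bounded exchangeable random variables with partial sums $S_t$, and suppose that $S_m$ equals a constant $h\ge0$. Then $M=\min(S_1,\dots,S_m)$ satisfies $\E[M^+]=h/m$.
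\end{lem}

\begin{proof}
By exchangeability, $M-X_1=\min(0,S_2-S_1,\dots,S_m-S_1)$ has the same law as $\min(0,S_1,\dots,S_{m-1})$. Since $S_m\ge0$, the latter equals $\min(0,M)=M-M^+$. Taking expectations gives $\E[M^+]=\E[X_1]=h/m$.
\end{proof}

Part (i) below is a case of Tak\'acs' ballot theorem \cite{Takacs}. For the upper bound in (ii) we prepend one step to the walk, as is done in \cite[Corollary 2.3]{DAR}.

\begin{cor}\label{ballot}
Throw $j$ balls independently and uniformly into $m$ boxes.
\begin{itemize}
\item[(i)] If $0\le j\le m$, then $\P(N_t<t\ \ \forall t\in[m])=(m-j)/m$.
\item[(ii)] If $m\le j\le 2m$, then $\P(N_t\ge t\ \ \forall t\in[m])\asymp(j-m+1)/m$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Lemma \ref{identity} with $X_i=1-\eta_i$. Here $M$ is an integer and $M\le X_1\le1$, so $M^+$ is the indicator of the event in question.

For (ii), call the probability $P$ and let $h=j-m+1$. We apply Lemma \ref{identity} with $X_i=\eta_i-1$ to two modified experiments, in each of which the steps sum to $h$.

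First throw $j+1$ balls into $m$ boxes. Given that a specified ball lands in box $1$, the event $\{M>0\}$ has probability $P$. Since $M\le\eta_1$, summing over the balls gives
\[\frac hm=\E[M^+]\le\E[\eta_1\ind_{\{M>0\}}]=\frac{j+1}{m}\,P\le 3P.\]
Next throw $j+2$ balls into $m+1$ boxes. Given $\eta_1=2$, the event $\{M>0\}$ again has probability $P$. Since $M$ is an integer and $m\le j\le 2m$,
\[\frac{h}{m+1}\ge\P(M>0)\ge\P(\eta_1=2)\,P=\binom{j+2}{2}\frac{(1+1/m)^{-j}}{(m+1)^2}\,P\ge\frac{P}{2e^2}.\qedhere\]
\end{proof}

\section{Proof of the upper and lower bounds in Theorem \ref{main}}\label{sec:proof}

We reveal $C(v)$ by the usual exploration process \cite{ML,Karp}, in the form used in \cite{HS}. Give each vertex $w\ne v$ its own infinite sequence of independent coins, each showing heads with probability $p$. Initially $v$ is \emph{active} and all other vertices are \emph{unseen}. At step $t\ge1$, take the least active vertex $u$ and join it to exactly those unseen vertices whose $t$th coin shows heads. These become active, and $u$ becomes \emph{explored}. Stop when no active vertex remains. Each step uses fresh coins and no pair is tested twice, so sampling the untested pairs independently produces $G(n,p)$, and the number of steps is $|C(v)|$.

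Regard each $w\ne v$ as a ball, placed in box $t$ if its first head occurs at toss $t$. The $n-1$ balls have independent geometric positions, so $N_t\sim\Bin(n-1,1-(1-p)^t)$ for every $t$. If step $t$ is carried out, it leaves $1+N_t-t$ active vertices. Therefore
\[\{|C(v)|=k\}=\{N_t\ge t\ \ \forall t\in[k-1],\ N_k=k-1\}.\]
Given which $k-1$ balls lie in the first $k$ boxes, their positions are independent with distribution function $F_{k,p}$. Hence
\begin{equation}\label{factor}
\P(|C(v)|=k)=\P(N_k=k-1)\,Q(F_{k,p}).
\end{equation}
Also $|C(v)|\ge k$ implies $N_k\ge N_{k-1}\ge k-1$, so
\begin{equation}\label{crude}
\P(|C(v)|\ge k)\le\P(N_k\ge k-1).
\end{equation}

From now on let $A$, $\lambda$ and $p$ be as in Theorem \ref{main}, with $n$ large. Put
\[K=\lfloor An^{2/3}\rfloor+1,\qquad L=\lfloor 3n^{3/4}\rfloor,\qquad g_k=e^{-\Phi(k/n^{2/3})},\]
and note that $L\ge2K$. As in \cite{Roberts}, we sum a local estimate up to order $n^{3/4}$ and treat larger sizes crudely. The next lemma is a routine calculation, given in Section \ref{sec:bin}.

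\begin{lem}\label{bin}
For integers $K\le k\le L$,
\[\P(N_k=k-1)\asymp k^{-1/2}g_k\qquad\text{and}\qquad\P(N_k\ge k-1)=O(g_k).\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
For $a\ge A\ge3|\lambda|$ we have $\Phi'(a)=(a-2\lambda)(3a-2\lambda)/8\asymp a^2$. Thus $\log(g_k/g_l)\asymp(l^3-k^3)/n^2$ for all real $l\ge k\ge An^{2/3}$. In particular, for $K\le k\le L$ and an absolute constant $c>0$,
\begin{equation}\label{g}
g_k-g_{k+1}\asymp\frac{k^2}{n^2}\,g_k,\qquad g_K-g_{2K}\asymp g_K\asymp e^{-\Phi(A)},\qquad g_L\le e^{-cn^{1/4}}g_K.
\end{equation}
For such $k$ we have $k^{3/2}p\ge np\ge1/2$ and $kp=O(n^{-1/4})$, so Proposition \ref{key} applies. Together with \eqref{factor}, Lemma \ref{bin} and \eqref{g}, it gives
\[\P(|C(v)|=k)\asymp k^{-1/2}g_k\cdot\frac{k^2}{n^2}\asymp k^{-1/2}(g_k-g_{k+1}).\]
Let $s\in\{0,1\}$. By telescoping,
\[\frac{g_K-g_{2K}}{(2K)^{s+1/2}}\le\sum_{k=K}^{L-1}\frac{g_k-g_{k+1}}{k^{s+1/2}}\le\frac{g_K}{K^{s+1/2}},\]
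and the two bounds have the same order by \eqref{g}. Sizes $k\ge L$ are negligible, because \eqref{crude}, Lemma \ref{bin} and \eqref{g} give $\P(|C(v)|\ge L)=O(e^{-cn^{1/4}}g_K)$. We conclude that
\begin{equation}\label{moment}
\E\big[|C(v)|^{-s}\ind_{\{|C(v)|\ge K\}}\big]\asymp K^{-s-1/2}e^{-\Phi(A)}.
\end{equation}
Since $K\asymp An^{2/3}$, the case $s=0$ is part (a).

For (b), let $Z=\sum_{w\in[n]}|C(w)|^{-1}\ind_{\{|C(w)|\ge K\}}$ be the number of components with at least $K$ vertices. The case $s=1$ of \eqref{moment} gives
\[\E[Z]\asymp nK^{-3/2}e^{-\Phi(A)}\asymp A^{-3/2}e^{-\Phi(A)},\]
and in particular $\E[Z]=O(1)$. For $V\subseteq[n]$, let $B_V$ be the event that all components of the subgraph induced on $[n]\setminus V$ have fewer than $K$ vertices. This event contains $\{Z=0\}$. It is independent of the event that $V$ is the vertex set of a component, which depends only on pairs meeting $V$. Hence
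\[\P(Z\ge1)\ge\P(Z=1)=\sum_{|V|\ge K}\P(V\text{ is a component})\,\P(B_V)\ge\E[Z]\,\P(Z=0).\]
Rearranging, and using Markov's inequality for the upper bound,
\[\frac{\E[Z]}{1+\E[Z]}\le\P(Z\ge1)\le\E[Z].\]
Since $\{Z\ge1\}=\{|\Cmax|>An^{2/3}\}$, part (b) follows.
\end{proof}

\subsection{Squeezing between piecewise uniform laws: proof of Proposition \ref{key}}\label{sec:key}

The hypothesis of the proposition forces $k\ge4$. Let $m=\lfloor k/2\rfloor$. For $0\le\delta\le1/2$ and $0\le t\le k$, define
\[\Lambda(t)=\min\Big(\frac tm,\frac{k-t}{k-m}\Big)\qquad\text{and}\qquad T_\delta(t)=\frac tk+\delta\Lambda(t).\]
The distribution function $T_\delta$ spreads mass $\rho=m/k+\delta\le1$ uniformly over the first $m$ boxes, and mass $1-\rho$ uniformly over the other $k-m$.

\begin{lem}\label{tent}
There are absolute constants $c,c'>0$ such that $c\delta^2\le Q(T_\delta)\le c'(\delta^2+1/k)$.
\end{lem}

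\begin{proof}
Condition on $H=N_m-m+1$. The two groups of boxes are then filled independently and uniformly. If $H\le0$, the event defining $Q$ fails at $t=m$, so suppose that $H\ge1$.

The first $m$ boxes hold $N_m$ balls, where $m\le N_m\le k-1\le2m$. By Corollary \ref{ballot}(ii), the conditions $N_t\ge t$ for $t\le m$ hold with probability $\asymp H/m$.

The other $k-m$ boxes hold $k-m-H$ balls. For $m\le t\le k-1$, the condition $N_t\ge t$ says that the last $k-t$ boxes hold fewer than $k-t$ balls. By Corollary \ref{ballot}(i), with the boxes read from right to left, these conditions hold with probability $H/(k-m)$. Multiplying and averaging over $H$,
\[Q(T_\delta)\asymp k^{-2}\,\E[(H^+)^2].\]
As $N_m\sim\Bin(k-1,\rho)$, we have $\E[H]=k\delta+1-\rho$ and $\Var(H)\le k$. The lemma now follows from
\[(k\delta)^2\le\E[(H^+)^2]\le\E[H^2]\le(k\delta+1)^2+k,\]
where the first step is Jensen's inequality.
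\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For any $F$, we can realise the counts as $N_t=|\{i:U_i\le F(t)\}|$, with $U_1,\dots,U_{k-1}$ independent and uniform on $[0,1]$. So $Q(F)$ is increasing in $F$. By Lemma \ref{tent} and the assumption $1/k\le4(kp)^2$, it is enough to show that
\begin{equation}\label{squeeze}
T_{kp/20}\le F_{k,p}\le T_{2kp}\qquad\text{on }[0,k].
\end{equation}
Write $1-p=e^{-\theta}$, so that $p\le\theta\le2p$ and $k\theta\le1/2$. For $t\in[0,k]$, the error formula for linear interpolation gives some $\xi\in[0,k]$ with
\[F_{k,p}(t)-\frac tk=-F_{k,p}''(\xi)\,\frac{t(k-t)}{2},\qquad\text{where}\quad -F_{k,p}''(\xi)=\frac{\theta^2e^{-\theta\xi}}{1-e^{-\theta k}}\in\Big[\frac{\theta}{2k},\frac{2\theta}{k}\Big].\]
Moreover $m(k-m)\Lambda(t)\le t(k-t)\le k^2\Lambda(t)$ and $m(k-m)\ge k^2/5$. Hence $F_{k,p}(t)-t/k$ lies between $k\theta\Lambda(t)/20$ and $k\theta\Lambda(t)$, which proves \eqref{squeeze}.
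\end{proof}

\subsection{The binomial factor: proof of Lemma \ref{bin}}\label{sec:bin}

Let $\mu=\E[N_k]=(n-1)(1-(1-p)^k)$ and $a=k/n^{2/3}\ge A$. We have
\[1-(1-p)^k=kp-\frac{(kp)^2}{2}+O(kp^2+k^3p^3)\qquad\text{and}\qquad np=1+\frac{\lambda}{n^{1/3}}=1+O\Big(\frac kn\Big).\]
Since $k^3/n^2\ge1$ and $a/2-\lambda\asymp a$, it follows that
\begin{equation}\label{gap}
k-1-\mu=\frac{k^2}{2n}-\frac{\lambda k}{n^{1/3}}+O\Big(\frac{k^3}{n^2}\Big)=\frac{k}{n^{1/3}}\Big(\frac a2-\lambda\Big)\Big(1+O\Big(\frac kn\Big)\Big).
\end{equation}
For large $n$ this is positive and of order $k^2/n$. Define
\[J(y)=y\log\frac y\mu+(n-1-y)\log\frac{n-1-y}{n-1-\mu}.\]
Stirling's formula, in the form $r!\asymp\sqrt r\,(r/e)^r$ for $r\ge1$, gives
\[\P(N_k=k-1)\asymp\Big(\frac{n-1}{(k-1)(n-k)}\Big)^{1/2}e^{-J(k-1)}\asymp k^{-1/2}e^{-J(k-1)}.\]
Chernoff's bound \cite[Theorem 1]{Hoeffding} states that $\P(N_k\ge y)\le e^{-J(y)}$ for $\mu<y<n-1$. Both claims therefore reduce to $J(k-1)=\Phi(a)+O(1)$.

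Now $J(\mu)=J'(\mu)=0$, and for $\mu\le y\le k-1$,
\[J''(y)=\frac1y+\frac1{n-1-y}=\frac1k\Big(1+O\Big(\frac kn\Big)\Big).\]
By Taylor's theorem and \eqref{gap},
\[J(k-1)=\frac{(k-1-\mu)^2}{2k}\Big(1+O\Big(\frac kn\Big)\Big)=\Phi(a)\Big(1+O\Big(\frac kn\Big)\Big)=\Phi(a)+O\Big(\frac{k^4}{n^3}\Big).\]
The error is $O(1)$ because $k\le3n^{3/4}$.\qed

\end{document}
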